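\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemme}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Sy}{\mathfrak{S}}
\newcommand{\QV}{\mathfrak{M}}
\newcommand{\Mod}{\mathcal{M}}
\newcommand{\Code}{\mathcal{C}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{\bf Compact hyperk\"ahler orbifolds with a crepant resolution}
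\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
K3 surfaces can be contracted to orbifolds in thousands of ways. We show that this flexibility disappears in higher dimension. In dimension at least 8, a singular projective orbifold resolved by a manifold of $K3^{[n]}$-type or of Kummer type is a symmetric product of a surface or a generalized Kummer orbifold. We also determine the orbifolds with such a resolution in dimension 6, where two more kinds appear. Their non-trivial universal covers lead to exactly five deformation classes: the four sixfolds of Menet and the generalized Kummer sixfold.
\end{abstract}

\section{Introduction}
\subsection{Motivation and main results}
The two infinite series of hyperk\"ahler manifolds were found by resolving orbifolds \cite{Fujiki}, \cite{Beauville}. The orbifolds that can be resolved are also a source of singular examples. For instance, each of the six-dimensional irreducible symplectic orbifolds $S(C_2^d)^{[3]}$, $1\leq d\leq4$, of Menet \cite{Menet} has a finite quotient with a resolution of $K3^{[3]}$-type. One would therefore like to know all the orbifolds with a hyperk\"ahler resolution, and their universal covers, without assuming that they are global quotients of manifolds.

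\begin{defi}
A \emph{contraction} is a birational morphism $\pi:X\rightarrow Z$ from a projective hyperk\"ahler manifold onto a normal projective variety. If $Z$ has only quotient singularities, we call it a \emph{resolvable orbifold}. Its \emph{type} is the deformation type of $X$.
\end{defi}

A singular resolvable orbifold is singular in codimension 2. As in \cite{Menet}, we keep the name \emph{irreducible symplectic orbifold} for orbifolds which are smooth in codimension 3 and have a simply connected smooth locus.

\begin{defi}
The \emph{Beauville orbifolds} of dimension $2n$ are:
\begin{itemize}
\item the symmetric products $\Sym^n\overline{S}$, where $\overline{S}$ is a projective K3 surface, possibly with Du Val singularities;
\item the quotients $\{(a_0,\dots,a_n)\in A^{n+1}\mid \sum a_i=0\}/\Sy_{n+1}$, where $A$ is an abelian surface.
\end{itemize}
\end{defi}

Our main result says that, outside low dimension, there is nothing else.

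\begin{thm}\label{main}
Let $Z$ be a singular resolvable orbifold of dimension $2n$, either of $K3^{[n]}$-type with $n\geq4$, or of Kummer type with $n\geq3$. Then $Z$ is a Beauville orbifold.
\end{thm}

This theorem is proved in Section \ref{mainsection}. To state the result for $K3^{[3]}$-type, recall that $H^2(X,\Z)$ is the orthogonal complement of a vector $v$ in the Mukai lattice $\Lambda$ (see Section \ref{latticesection}). We set
$$N:=\left(\pi^*H^2(Z,\Q)\right)^{\perp}\cap\Lambda\qquad\text{and}\qquad M:=N\cap v^{\perp}.$$

\begin{thm}\label{dim6}
Let $X\rightarrow Z$ be a contraction of a manifold of $K3^{[3]}$-type, with $Z$ singular. Then $Z$ is an orbifold if and only if one of the following holds.
\begin{itemize}
\item[(a)] $Z$ is a Beauville orbifold.
\item[(b)] $N\simeq U(2)$.
\item[(c)] The vectors of square $-2$ in $M$ are $\pm s_1,\dots,\pm s_k$, where $(s_i)$ is an orthogonal basis of $M\otimes\Q$, and there is no $x\in N$ with $\pair{x}{v}=2$ and $x^2\in\{0,-2\}$.
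\end{itemize}
In cases (b) and (c), every singular point has analytic type $(\C^2/\pm1)^j\times\C^{6-2j}$ with $j\leq3$, and $j=1$ in case (b).
\end{thm}

This theorem is proved in Section \ref{dim6section}. It allows us to find the universal covers. By the universal cover of $Z$ we mean the normal space extending the universal cover of $Z_{reg}$.

\begin{thm}\label{covers}
Let $Z$ be a resolvable orbifold of $K3^{[n]}$-type or of Kummer type, with $n\geq3$, which is not a Beauville orbifold. Assume that $\pi_1(Z_{reg})\neq1$. Then $Z$ is of $K3^{[3]}$-type and $\pi_1(Z_{reg})\simeq C_2^d$ with $1\leq d\leq5$. Moreover, the universal cover of $Z$ has a terminalization which is:
\begin{itemize}
\item deformation equivalent to $S(C_2^d)^{[3]}$ if $d\leq4$;
\item a manifold of Kummer type if $d=5$.
\end{itemize}
\end{thm}

The proof is in Section \ref{coversection}. The universal cover of a Beauville orbifold is a product of surfaces or an affine space. So we obtain a description of Menet's sixfolds which does not refer to products of K3 surfaces.

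\begin{cor}
Let $Y$ be a singular projective irreducible symplectic orbifold of dimension at least 6. If the quotient of $Y$ by a finite symplectic group has a crepant projective resolution of $K3^{[n]}$-type or of Kummer type, then $Y$ is deformation equivalent to one of the four sixfolds $S(C_2^d)^{[3]}$.
\end{cor}

Engel and Marquand \cite{EM} report a proof that every hyperk\"ahler manifold with $b_2\geq5$ is of $K3^{[n]}$, Kummer, OG6 or OG10 type. We use this statement only for the next corollary. It follows from Theorem \ref{main}, because $b_2(X)>b_2(Z)$ when $Z$ is singular.

\begin{cor}
Assume the classification reported in \cite{EM}. Then every singular resolvable orbifold with $b_2\geq4$, of dimension 8 or of dimension at least 12, is a Beauville orbifold. In particular, its Ricci-flat metrics do not have holonomy $\Sp(n)$.
\end{cor}

The idea of the proofs is to compare two local descriptions of $Z$. On one side, a quotient singularity with a symplectic resolution is a product of germs of dimension at most 4, unless the singularity $\C^4/\Sy_3$ occurs nearby; this property passes to all partial resolutions. On the other side, the contractions of $X$ are locally quiver varieties. Among the contractions of a single divisor, only the Hilbert--Chow morphism produces $\C^4/\Sy_3$. In the range of Theorem \ref{main}, all the others produce a germ which is not such a product.

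\subsection{Previous related works}
\subsubsection*{Surfaces}
For K3 surfaces, the corresponding questions were studied by Nikulin \cite{NikulinK}, Xiao \cite{Xiao} and Campana \cite{Campana}. Garbagnati, Penegini and Perego \cite{GPP} list the several thousand possible configurations of singularities. The use of binary codes in Section \ref{coversection} goes back to \cite{NikulinK}.
\subsubsection*{Global quotients}
Fujiki \cite{Fujiki}, Menet \cite{Menet}, and Bertini, Grossi, Mauri and Mazzon \cite{BGMM} study the terminalizations of finite quotients of given manifolds, and find a few smooth ones in low dimension. The quotient with $d=5$ in Theorem \ref{covers} is due to Floccari \cite{Floccari}. Here we start from the resolution instead.
\subsubsection*{Local results}
We rely on the work on linear symplectic quotients begun by Verbitsky \cite{Verbitsky}, in the form obtained by Bellamy, Schmitt and Thiel \cite{BST}. The description of contractions by wall-crossing is due to Bayer and Macr\`i \cite{BM1}, \cite{BM2} and to Yoshioka \cite{Yoshioka}. Bakker and Lehn \cite{BL} showed how to reduce to this situation by a locally trivial deformation. The strata which appear in Section \ref{elemsection} are the classical Brill--Noether and Uhlenbeck strata.

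\subsection{What remains to be explored}
We do not classify the orbifolds without a crepant resolution, which is the main open problem of the subject. We also leave aside the two types of O'Grady and dimension 4. In dimension 4, other resolvable orbifolds exist, for instance the torus quotient of \cite{DGKKW}.

\subsection{Organization of the paper}
Section \ref{localsection} deals with quotient singularities and Section \ref{modulisection} with the singularities of contractions. Theorems \ref{main} and \ref{dim6} are proved in Section \ref{classsection}, and Theorem \ref{covers} in Section \ref{coversection}.

\subsection{Notation}
We write $Z_{reg}$ for the smooth locus of $Z$, $C_n$ for the cyclic group of order $n$, $\Sy_n$ for the symmetric group and $U$ for the hyperbolic plane. A \emph{partial resolution} is a projective crepant birational morphism from a normal variety. The \emph{leaves} of a symplectic variety are the connected components of the smooth loci of $Z$, $\Sing Z$, $\Sing\Sing Z$, and so on. By \cite{Kaledin}, they are its symplectic leaves.

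\section{Quotient singularities with a crepant resolution}\label{localsection}
We use the following known result.

\begin{thm}[\cite{Verbitsky}, \cite{BST}]\label{linear}
Let $G\subset\Sp(V)$ be a finite group such that $V/G$ has a projective crepant resolution. Then $G$ is generated by symplectic reflections. If moreover $G$ is symplectically irreducible and $\dim V\geq6$, then $G$ is either $\Sy_k$ acting on $(\C^2)^{k-1}$ with $k\geq4$, or $\Gamma\wr\Sy_k$ acting on $(\C^2)^k$ with $k\geq3$ and $\Gamma\subset\SL_2(\C)$.
\end{thm}

A group generated by symplectic reflections decomposes as
\begin{equation}\label{decomp}
V=V^G\oplus V_1\oplus\dots\oplus V_r,\qquad G=G_1\times\dots\times G_r,
\end{equation}
with $G_i\subset\Sp(V_i)$ symplectically irreducible.

\begin{lemme}\label{product}
Let $Z$ be a resolvable orbifold and $z\in Z$. Write $(Z,z)\simeq(V/G,0)$ with $G\subset\Sp(V)$. Then $G$ has a decomposition (\ref{decomp}), and each $V_i/G_i$ has a projective crepant resolution. Over a neighborhood of $z$, every partial resolution $p:Z'\rightarrow Z$ is the product of $V^G$ and of partial resolutions of the $V_i/G_i$.
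\end{lemme}
\begin{proof}
Since $Z$ is $\Q$-factorial, there is an effective exceptional divisor $D$ on $Z'$ such that $-D$ is $p$-ample. After replacing $D$ by a multiple, $Z'$ is the blow-up of the ideal $I=p_*\mathcal{O}(-D)$. The local components of $D$ over $z$ are crepant divisors. By the McKay correspondence \cite{IR}, their valuations are the monomial valuations $\nu_g$ attached to symplectic reflections $g\in G$. So, near $z$, the ideal $I$ is an intersection of ideals $\{\nu_g\geq a_g\}$. In particular, it extends to a homogeneous ideal on $V/G$.

First take $Z'$ smooth. The blow-up of this homogeneous ideal is smooth and crepant over a neighborhood of the origin, hence everywhere. So Theorem \ref{linear} gives (\ref{decomp}).

Now let $Z'$ be arbitrary. Each reflection $g$ lies in one factor $G_i$, and $\{\nu_g\geq a_g\}$ is extended from $V_i/G_i$. Thus $I$ is the intersection, and so the product, of ideals extended from the different factors. Its blow-up is the product of their blow-ups. When $Z'$ is smooth, each of these blow-ups is smooth.
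\end{proof}

\begin{defi}
Let $Z$ be a symplectic variety and $z\in Z$.
\begin{itemize}
\item We call $z$ a \emph{triple point} if $(Z,z)$ is the product of $(\C^4/\Sy_3,0)$ with a smooth germ.
\item We call $z$ a \emph{deep point} if the germ $(\Sing Z,z)$ is irreducible and the leaf through $z$ has codimension at least 6.
\end{itemize}
\end{defi}

At a triple point, the leaf has codimension 4 and the singular locus is irreducible of codimension 2. A crepant resolution has a single local exceptional divisor there, and its fiber has Euler characteristic 3.

\begin{cor}\label{nodeep}
Let $Z$ be a resolvable orbifold without triple points. Then no partial resolution of $Z$ has a deep point.
\end{cor}
\begin{proof}
The groups of Theorem \ref{linear} with $\dim V\geq6$ all have $\Sy_3$ as the stabilizer of a vector, and this gives a triple point. So $\dim V_i\leq4$ at every point of $Z$. By Lemma \ref{product}, every germ of a partial resolution is a product of germs of dimension at most 4. If its singular locus is irreducible, only one factor is singular. The leaf through the base point then has codimension at most 4.
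\end{proof}

\section{The singularities of a contraction}\label{modulisection}
From now on, $X$ is of $K3^{[n]}$-type or of Kummer type, and $n\geq3$.

\subsection{The lattice of a contraction}\label{latticesection}
There is a natural primitive embedding of $H^2(X,\Z)$ in a unimodular lattice $\Lambda$, with orthogonal complement $\Z v$ (see \cite[Section 9]{Markman} and \cite{Wieneck}). In the K3 case, $\Lambda=U^4\oplus E_8(-1)^2$ and $v^2=2n-2$. In the Kummer case, $\Lambda=U^4$ and $v^2=2n+2$.

Let $\pi:X\rightarrow Z$ be a contraction. We define $N$ and $M$ as in the introduction, and we call $N$ \emph{the lattice of the contraction}. It is hyperbolic, and $M$ is negative definite. When $Z$ is $\Q$-factorial, the exceptional divisors of $\pi$ form a basis of $M\otimes\Q$.

\begin{defi}
An isotropic vector $w\in N$ is a \emph{Hilbert--Chow class} if $\pair{v}{w}=1$, and an \emph{Uhlenbeck class} if $\pair{v}{w}=2$. In the K3 case, a \emph{root} is a vector of square $-2$ in $M$. In the Kummer case, we agree that there are no roots.
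\end{defi}

\begin{lemme}\label{torelli}
Let $\varphi:H^2(X,\Z)\rightarrow H^2(X',\Z)$ be a parallel transport operator preserving the Hodge structures. Let $\ell$ be a big and nef class such that $\varphi(\ell)$ is nef. Then the contractions defined by $\ell$ and $\varphi(\ell)$ have isomorphic targets.
\end{lemme}
\begin{proof}
By \cite[Theorem 1.6]{Markman}, we have $\varphi=r\circ f_*$, where $f$ is a birational map and $r$ is a product of reflections in prime exceptional divisors. The closure of the movable cone is a fundamental domain for these reflections in the positive cone. It contains $f_*\ell$ and $\varphi(\ell)$, so these classes are equal. Hence $f$ identifies the section rings.
\end{proof}

\begin{prop}\label{HC}
If the lattice of a contraction $X\rightarrow Z$ contains a Hilbert--Chow class $w$, then $Z$ is a Beauville orbifold.
\end{prop}
\begin{proof}
Let $\ell$ be the pull-back of an ample class. The vectors $v$ and $w$ span a copy of $U$ of type $(1,1)$, orthogonal to $\ell$. Its complement is the Hodge structure of a K3 or abelian surface $S$. By \cite[Section 9]{Markman}, \cite{MW} and \cite{Wieneck}, there is a Hodge parallel transport operator $\varphi$ from $X$ to $S^{[n]}$ or to $K_n(S)$, with $\varphi(\ell)\in\NS(S)$. In the abelian case, we may have to replace $S$ by its dual.

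After composing with reflections in $(-2)$-curves of $S$, the class $\varphi(\ell)$ is nef and big on $S$. It then defines the contraction onto the Beauville orbifold of the ample model of $S$. We conclude by Lemma \ref{torelli}.
\end{proof}

\subsection{Models by moduli spaces}
Let $S$ be a projective K3 or abelian surface with Mukai lattice $\Lambda$. For a Bridgeland stability condition $\sigma$, let $\Mod_\sigma(v)$ be the good moduli space of semistable objects \cite{AHH}, with its reduced structure. Its points are the polystable objects
$$F=\bigoplus_iF_i^{m_i},$$
where the $F_i$ are stable, pairwise non-isomorphic and of the same phase. Their classes $x_i$ satisfy $x_i^2\geq-2$ in the K3 case and $x_i^2\geq0$ in the abelian case. For $i\neq j$, we have $\pair{x_i}{x_j}=\dim\Ext^1(F_i,F_j)\geq0$.

The \emph{Ext-quiver} of $F$ has $\pair{x_i}{x_j}$ edges between the vertices $i$ and $j$, and $x_i^2/2+1$ loops at $i$. We write $\QV(m)$ for its affine quiver variety with dimension vector $m=(m_i)$, and $e_i$ for the basis vectors. There is an isomorphism of analytic germs
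\begin{equation}\label{localmodel}
(\Mod_\sigma(v),F)\simeq(\QV(m),0)
\end{equation}
which respects the decompositions into stable summands \cite{Davison}, \cite{AS}. The varieties $\QV(m)$ are irreducible and normal \cite{CB2}, \cite{CB3}. Their leaves are the strata given by the decomposition type \cite{BS}.

The next proposition gathers known results in the form that we need.

\begin{prop}\label{model}
Let $N\subset\Lambda$ be a primitive hyperbolic lattice of algebraic classes, containing $v$ and no Hilbert--Chow class. There is a stability condition $\sigma$ with the following properties.
\begin{itemize}
\item[(i)] The class $x$ of a stable factor of a point of $\Mod_\sigma(v)$ lies in $N$ and satisfies $\pair{x}{v}\geq0$.
\item[(ii)] Let $x\in N$ with $0<\pair{x}{v}\leq v^2$ and $x^2\geq-2$ ($x^2\geq0$ in the abelian case). Then $x$ is the class of a semistable object of the same phase as $v$. The same holds for one of $\pm s$, for every root $s$.
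\item[(iii)] The smooth locus of $\Mod_\sigma(v)$ is the stable locus, and the leaf through $F$ has codimension $v^2+2-\sum_i(x_i^2+2)$.
\item[(iv)] Let $Z_N$ be $\Mod_\sigma(v)$ in the K3 case, and its Albanese fiber in the abelian case. Then $Z_N$ is the target of a contraction. If $N'\subset N$ is a primitive sublattice containing $v$, we can choose $Z_{N'}$ to be a partial resolution of $Z_N$.
\end{itemize}
Moreover, if the lattice $N$ of a contraction $X\rightarrow Z$ has no Hilbert--Chow class, then $Z$ is a locally trivial deformation of such a variety $Z_N$.
\end{prop}
\begin{proof}
Take a general rational algebraic class $\ell\in N^{\perp}$ in the positive cone, and a small general $\eta\in M\otimes\Q$. By \cite{Bridgeland}, for a suitable sign, the map
$$x\longmapsto-\pair{x}{v+\eta}\pm i\pair{x}{\ell}$$
is the central charge of a stability condition $\sigma$. Only finitely many classes can occur as stable factors when $(\ell,\eta)$ varies slightly. This gives (i). Semistable objects of the classes in (ii) exist for generic stability conditions \cite{BM1}, \cite{Yoshioka}, hence for $\sigma$, because semistability is a closed condition.

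For (iii), we show that every $\QV(m)$ in (\ref{localmodel}) contains simple representations. Split the vertices into two non-empty sets, and let $v=a+b$ be the corresponding decomposition. If $\pair{a}{b}\leq1$, then (i) gives $a^2,b^2\geq0$. Since $N$ is hyperbolic and $v^2>0$, we cannot have $\pair{a}{b}=0$. If $\pair{a}{b}=1$, then $a^2b^2\leq1$, so $a$ or $b$ is a Hilbert--Chow class. Therefore any two complementary sets of vertices have $\pair{a}{b}\geq2$. In particular, $m$ lies in the fundamental region.

By \cite[Theorem 8.1]{CB1}, simple representations then exist, except in three cases. In the first, $v^2=0$. In the second, there is a splitting with $\pair{a}{b}=1$. In the third, the imaginary root of an affine subquiver is a Hilbert--Chow class. All three are excluded. So the stable locus is dense, and (iii) follows from the description of the leaves.

Let $\sigma'$ be generic and close to $\sigma$. The morphism $\Mod_{\sigma'}(v)\rightarrow\Mod_\sigma(v)$ is proper and birational, with normal target. By \cite{BM1} and \cite{Yoshioka}, it contracts exactly the curves of degree zero for the nef class $\ell$. So $Z_N$ is the target of the contraction defined by $\ell$. To obtain $Z_{N'}$, we add to $\ell$ a small general vector of $N\otimes\Q$ orthogonal to $N'$. This proves (iv).

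Finally, the locally trivial deformations of $Z$ correspond to the deformations of $X$ on which $M$ stays of type $(1,1)$ \cite{BL}. So we may assume that the transcendental lattice of $X$ has rank 2. Its complement in $\Lambda$ then contains a copy of $U$. Hence $X$ is birational to a moduli space on a surface $S$, or to the Albanese fiber of one \cite{Markman}, \cite{MW}. We take for $\ell$ a general ample class of $Z$, and Lemma \ref{torelli} gives $Z\simeq Z_N$.
\end{proof}

In the abelian case, $\Mod_\sigma(v)$ is locally the product of $Z_N$ and $\C^4$. So we can look for triple points and deep points on $\Mod_\sigma(v)$.

\subsection{Contractions of one divisor}\label{elemsection}
A contraction is \emph{elementary} if it contracts a divisor and its lattice has rank 2. By \cite[Theorem 5.7]{BM2} and \cite{Yoshioka}, this lattice then contains a root, an Uhlenbeck class or a Hilbert--Chow class.

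\begin{prop}\label{elementary}
Let $X\rightarrow Z$ be an elementary contraction whose lattice $N$ has no Hilbert--Chow class.
\begin{itemize}
\item[(i)] The variety $Z$ has no triple point.
\item[(ii)] If $n\geq4$ in the K3 case, or $n\geq3$ in the Kummer case, then $Z$ has a deep point.
\end{itemize}
\end{prop}
\begin{proof}
We may assume that $Z=Z_N$.

\medskip\noindent\emph{First case: $N$ contains a root $s$.}
Up to sign, $s$ is the class of a stable object $R$. It is the only stable factor orthogonal to $v$. The lattice $N$ is either $\Z v\oplus\Z s$, or the overlattice obtained by adding $(v-s)/2$. The second possibility requires $v^2\equiv2\pmod 8$, and so $n\geq6$. Hence a polystable object has one of two forms.
\begin{itemize}
\item It is $B\oplus R^k$, with $B$ stable of class $v-ks$. Its leaf has codimension $2k^2$.
\item It is $B_1\oplus B_2\oplus R^k$, with $B_i$ stable of class $(v-j_is)/2$. The integer $j_i$ is odd. It equals $\dim\Ext^1(B_i,R)$, so it is positive, and $j_1+j_2=2k$. The leaf has codimension at least
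$$n-3+\frac{j_1^2+j_2^2}{2},$$
with equality when $B_1\not\simeq B_2$.
\end{itemize}

A leaf of codimension 4 occurs only for $n=6$, $j_1=j_2=k=1$ and $B_1\not\simeq B_2$. All the multiplicities are then 1, and the quiver without its loops is a triangle with one double edge. The quiver variety is hypertoric. The central fiber of its crepant resolution has Euler characteristic equal to the number of spanning trees \cite{HS}, which is 5. So this point is not a triple point, and (i) holds.

Every non-stable object has $R$ as a summand. So, in (\ref{localmodel}), the singular locus is the image of the finite map $\QV(m-e_R)\rightarrow\QV(m)$. Its germ is therefore irreducible. If $n\geq4$, then $(v-2s)^2\geq-2$. By Proposition \ref{model} (ii), there is a polystable object of class $v$ with $k\geq2$. Its leaf has codimension at least 8, so it is a deep point.

\medskip\noindent\emph{Second case: $N$ contains an Uhlenbeck class $w$ and no root.}
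Every semistable object of class $w$ is stable. Otherwise $w=x+y$, where $x$ and $y$ are classes of stable objects with $\pair{x}{v}=\pair{y}{v}=1$. By the Hodge index theorem, $x^2,y^2\leq0$. They are not Hilbert--Chow classes, so $x^2=y^2=-2$ and $\pair{x}{y}=2$. They then span a degenerate lattice of rank 2, which is impossible.

So $\Mod_\sigma(w)$ is a K3 or abelian surface, and its twisted universal family induces a derived equivalence \cite{BM1}, \cite{Yoshioka}. Let $B$ be a stable factor whose class $b$ is not $w$. For every $W\in\Mod_\sigma(w)$, the space $\Ext^*(W,B)$ is concentrated in degree 1. Hence the equivalence sends $B$, up to shift, to a twisted vector bundle of rank $\pair{b}{w}>0$. If this rank is 1, then $b^2=-2$ in the K3 case and $b^2=0$ in the abelian case, which determines $b$.

Since $\pair{v}{w}=2$, a polystable object has one of the two forms below. In both, $W_1,\dots,W_r$ are distinct points of $\Mod_\sigma(w)$ and $k=\sum k_i$.
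\begin{itemize}
\item It is $B\oplus\bigoplus W_i^{k_i}$, with $B$ stable of class $v-kw$. Its leaf has codimension $4k-2r$.
\item It is $B_1\oplus B_2\oplus\bigoplus W_i^{k_i}$, with $B_1,B_2$ stable of class $b$ and $v=2b+kw$. Here $k$ is odd, because $v$ is primitive.

In the K3 case, $v^2=4k-8$, and the isotropic vector $b+w$ has product $k-2$ with $v$. So $k\geq5$, and the leaf has codimension $4k-6-2r$. In the abelian case, $v^2=4k$ and $\pair{b}{v}=k$. So $k\geq3$, and the leaf has codimension at least $4k-2-2r$. In both cases, the codimension is at least $4+2(k-r)$.
\end{itemize}

Every non-stable object has a summand of class $w$. So, in (\ref{localmodel}), the singular locus is the union of the irreducible germs
$$\Sigma_i:=\mathrm{Im}\left(\QV(e_{W_i})\times\QV(m-e_{W_i})\rightarrow\QV(m)\right),\qquad 1\leq i\leq r.$$

On a leaf of codimension 4, we have $r=k\geq2$. The symmetries of the quiver then permute the $\Sigma_i$ transitively. If the singular germ is irreducible, the $\Sigma_i$ all coincide. Every nearby singular point then has at least two summands of class $w$, and the singular locus has codimension at least 4. So the point is not a triple point, and (i) holds.

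Under the assumptions of (ii), Proposition \ref{model} (ii) applies to $v-2w$, which has square $v^2-8$. So there is a polystable object of class $v$ with $k\geq2$. We replace all its summands of class $w$ by the same one, so that $r=1$. The singular germ is then $\Sigma_1$, and the leaf has codimension at least 6. This is a deep point.
\end{proof}

\section{Classification of the resolvable orbifolds}\label{classsection}
\subsection{Rigidity in high dimension}\label{mainsection}
Let $\pi:X\rightarrow Z$ be a contraction onto an orbifold, and let $E$ be a prime exceptional divisor. By \cite[Corollary 1.4.3]{BCHM}, there is a $\Q$-factorial partial resolution $Z_E\rightarrow Z$ which extracts all the exceptional divisors of $\pi$ except $E$. A terminalization $X_E$ of $Z_E$ is also a terminalization of $Z$, so it is smooth \cite{Namikawa}. The contraction $X_E\rightarrow Z_E$ is elementary. Its lattice is the saturation of $\Z v\oplus\Z E$, which is contained in $N$.

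\begin{lemme}\label{key}
Let $Z$ be a resolvable orbifold whose lattice has no Hilbert--Chow class. Then no partial resolution of $Z$ has a deep point.
\end{lemme}
\begin{proof}
Assume that $Z$ has a triple point $z$, and let $E$ be the only exceptional divisor whose image contains $z$. The morphism $Z_E\rightarrow Z$ is small over a neighborhood of $z$. Since $Z$ is $\Q$-factorial, it is an isomorphism there. So $Z_E$ has a triple point, which contradicts Proposition \ref{elementary} (i). Hence $Z$ has no triple point, and Corollary \ref{nodeep} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $Z$ is singular and $\Q$-factorial, $\pi$ has an exceptional divisor $E$. If $N$ had no Hilbert--Chow class, then $Z_E$ would have a deep point by Proposition \ref{elementary} (ii). This contradicts Lemma \ref{key}. We conclude by Proposition \ref{HC}.
\end{proof}

\subsection{The case of dimension 6}\label{dim6section}
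We will need one more local computation.

\begin{lemme}\label{special}
Consider the quiver with a central vertex, carrying one loop, which is joined by one edge to each of two other vertices. Let $m$ be equal to 2 at the central vertex and to 1 at the others. Then $(\QV(m),0)$ is not a germ of a resolvable orbifold.
\end{lemme}
\begin{proof}
We first divide by the two copies of $\C^*$ and remove the traces of the loops. We obtain $\QV(m)=\C^2\times T$, where
$$T=\left\{(A,B,P,P')\in\mathfrak{sl}_2^4\ \middle|\ P,P'\text{ nilpotent},\ [A,B]+P+P'=0\right\}/\!/\PGL_2.$$
This is a cone of dimension 4, and its vertex is a leaf.

In a semisimple representation which is not simple, $P$ or $P'$ vanishes. Then $[A,B]$ is nilpotent, so $A$ and $B$ are simultaneously triangularizable. The corresponding point of $T$ is represented by diagonal matrices $A,B$ and $P=P'=0$. Hence $\Sing T$ is irreducible.

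Set $H=[A,B]$ and $D=P-P'$. The matrices $A$ and $B$ are orthogonal to $H$ for the trace form. The nilpotency conditions read $\tr(DH)=0$ and $\tr D^2=-\tr H^2$. Fix orthogonal elements $h,j\in\mathfrak{sl}_2$ with $\tr j^2=-\tr h^2\neq0$. On the dense open set $T^0=\{\tr H^2\neq0\}$, we can conjugate $(H,D)$ to the form $(\lambda h,\lambda j)$ in exactly two ways. The pair $(A,B)$ is then an arbitrary basis of the plane $h^{\perp}$, and it determines $\lambda$. So $T^0$ is the quotient of $\GL_2(\C)$ by a subgroup of order 2 acting by translations. Its fundamental group is a central extension of a cyclic group, hence abelian. It follows that $\pi_1(T_{reg})$ is abelian.

Suppose that $(\QV(m),0)$ is a germ of a resolvable orbifold. Its local group is then abelian and generated by symplectic reflections. So the germ is a product of surface germs. Only one of them is singular, since the singular locus is irreducible. The leaf through the origin then has codimension 2 instead of 4, a contradiction.
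\end{proof}

\begin{proof}[Proof of Theorem \ref{dim6}]
Here $v^2=4$. Assume that $Z$ is an orbifold and that (a) fails. By Propositions \ref{HC} and \ref{model}, $N$ has no Hilbert--Chow class and we may take $Z=Z_N$. By Lemma \ref{key}, none of the varieties $Z_{N'}$ of Proposition \ref{model} (iv) has a deep point.

\begin{itemize}
\item\emph{First claim: there is no $x\in N$ with $x^2=-2$ and $\pair{x}{v}=2$.}

Otherwise, set $x'=v-x$. Then $x'^2=-2$ and $\pair{x}{x'}=4$. The lattice $N'=\Z x+\Z x'$ has determinant $-12$ and no proper even overlattice, so it is primitive. It contains no root, and $\pair{\cdot}{v}$ is even on it. So the semistable objects of classes $x$ and $x'$ are stable. At their direct sum, $Z_{N'}$ is the closure of the minimal nilpotent orbit of $\mathfrak{sl}_4$. This is an isolated singularity of dimension 6, hence a deep point.

\item\emph{Second claim: two non-proportional roots are orthogonal.}

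Otherwise, $M$ contains a copy of $A_2(-1)$. The lattice $N'=\Z v\oplus A_2(-1)$ is primitive, since it has no proper even overlattice. Its two simple roots $s_1,s_2$, for the order defined by the stability condition, are classes of stable objects $R_1,R_2$.

The vector $v-2s_1-s_2$ has square $-2$, so it is the class of a semistable object $B$. Exactly one stable factor of $B$ is not orthogonal to $v$. Its class is $v-a_1s_1-a_2s_2$, with $a_1\geq2$ and $a_2\geq1$. The square of this class is at least $-2$, that is, $a_1^2-a_1a_2+a_2^2\leq3$. This forces $(a_1,a_2)=(2,1)$, so $B$ is stable.

The Ext-quiver of $B\oplus R_1^2\oplus R_2$ has three edges between $B$ and $R_1$, one edge between $R_1$ and $R_2$, and no other edge. Its quiver variety is the nilpotent cone of $\mathfrak{sl}_3$, whose vertex is a deep point.

\item\emph{Third claim: if $N$ contains an Uhlenbeck class $w$, then $N\simeq U(2)$.}

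Set $\varepsilon=v-2w$. We have $\varepsilon\in M$ and $\varepsilon^2=-4$. By Section \ref{elemsection}, each exceptional divisor is proportional to a root or to a vector $\varepsilon'=v-2w'$ of the same kind. If $\varepsilon'\neq\pm\varepsilon$, the vectors $(\varepsilon\pm\varepsilon')/2$ are non-zero elements of $M$ whose squares add up to $-4$, so they are roots. Hence $M\otimes\Q$ is spanned by $\varepsilon$ and the roots.

Let $s$ be a root. The Cauchy--Schwarz inequality for $\varepsilon$ and $s$ gives $|\pair{w}{s}|\leq1$. The first claim, applied to $w+s$, excludes $\pair{w}{s}=0$. So, up to sign, $s=\varepsilon/2+y$ with $y\perp\varepsilon$ and $y^2=-1$. By the second claim, $y$ is unique up to sign. Therefore, if there is a root, $M=\Z s\oplus\Z s'$ with two orthogonal roots, and $\varepsilon=\pm s\pm s'$.

Choose the signs so that $s$ and $s'$ are the classes of stable objects $R$ and $R'$. The vector $w_0=(v-s-s')/2$ is isotropic, and $N=\Z w_0+\Z s+\Z s'$. For $a,a'\geq0$ not both zero, we have $(w_0-as-a's')^2\leq-4$. So a semistable object $W$ of class $w_0$ is stable. The Ext-quiver of $W^2\oplus R\oplus R'$ is that of Lemma \ref{special}, a contradiction.

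Thus there is no root, and $N$ has rank 2. It contains $\Z w+\Z(v-w)\simeq U(2)$. A proper even overlattice would contain $w/2$ or $(v-w)/2$, which are Hilbert--Chow classes. The claim follows.
\end{itemize}

If $N$ has no Uhlenbeck class, then $M\otimes\Q$ is spanned by roots, and the first two claims give (c).

Conversely, assume (b) or (c). In case (b), the form $\pair{\cdot}{v}$ is even on $N$. In case (c), the group $N/(\Z v\oplus M)$ is cyclic and embeds in $M^*/M$, which is killed by 2. So it has order at most 2, and $\pair{\cdot}{v}$ is again even on $N$. In both cases there is no Hilbert--Chow class, and we may take $Z=Z_N$.

In case (b), write $v=w+w'$ in an isotropic basis. The only non-stable polystable objects are the sums $W\oplus W'$ of stable objects of classes $w$ and $w'$. Their quiver variety is $(\C^2/\pm1)\times\C^4$.

In case (c), a stable factor with $\pair{x}{v}=2$ would have square $0$ or $-2$, so there is none. Hence a polystable object is $B\oplus\bigoplus R_i^{a_i}$. Here $R_i$ has class $s_i$, for a suitable choice of signs, and $B$ has class $v-\sum a_is_i$. The inequality $4-2\sum a_i^2\geq-2$ shows that $j\leq3$ of the $a_i$ are equal to 1 and the others vanish. In the Ext-quiver, $B$ is joined to each of these $R_i$ by a double edge, and the $R_i$ are not joined to each other. The quiver variety is $(\C^2/\pm1)^j\times\C^{6-2j}$.
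\end{proof}

\begin{lemme}\label{classes}
Up to sign, the classes of the exceptional divisors are $v-2w$ in case (b), and $s_1,\dots,s_k$ in case (c).
\end{lemme}
\begin{proof}
Consider case (c). Each $R_i$ gives a component of $\Sing Z$, and there are $k$ exceptional divisors. So there is exactly one divisor $E_i$ for each $i$. Its general fiber $L_i$ is the line of extensions between $B$ and $R_i$. By the definition of the Mukai isomorphism $v^{\perp}\simeq H^2(X,\Z)$, we have $x\cdot L_i=\pm\pair{x}{s_i}$. Since $E_i\cdot L_j=-2\delta_{ij}$ and $E_i\in M$, we obtain $E_i=\pm s_i$. In case (b), the line $L$ of extensions satisfies $x\cdot L=\pm\pair{x}{w}$, and we conclude in the same way.
\end{proof}

\section{The universal covers}\label{coversection}
\subsection{The fundamental group of the smooth locus}
In case (c) of Theorem \ref{dim6}, we define the \emph{code} of $Z$ by
$$\Code:=\left\{I\subset\{1,\dots,k\}\ \middle|\ \tfrac12\textstyle\sum_{i\in I}s_i\in M\right\}\subset\F_2^k.$$
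Its weights are divisible by 4, because $M$ is even. There is no word of weight 4, because it would give an additional root. In case (b), we set $\Code=0$.

\begin{prop}\label{fundamental}
In cases (b) and (c), the group $G=\pi_1(Z_{reg})$ is the dual of $\Code$.
\end{prop}
\begin{proof}
By the orbifold decomposition theorem \cite{Campana}, the universal cover of $Z$ is the product of a flat factor and of compact hyperk\"ahler orbifolds with irreducible holonomy. The group $G$ preserves the flat factor and its complement. Since $Z$ has a unique holomorphic 2-form up to scalar, the cover is either flat or compact.

Assume that it is flat. Since $Z$ is simply connected, $G$ is generated by its point stabilizers, hence by reflections in affine quaternionic hyperplanes. Two non-parallel mirrors meet. By the description of the singularities in Theorem \ref{dim6}, their normal lines are orthogonal. So the linear part of $G$ preserves three orthogonal quaternionic lines. This gives three independent holomorphic 2-forms on $Z$, which is impossible.

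Thus the universal cover $Y$ is compact and $G$ is finite. The monomials in the symplectic forms of the factors are a basis of the holomorphic forms on $Y$. An element $g\in G$ preserves the sum of these symplectic forms, so it permutes this basis. Its Lefschetz number on $H^*(Y,\mathcal{O}_Y)$ is therefore positive, and $g$ has a fixed point \cite{BFQ}. So $g$ lies in the image of a local group of $Z$, and $g^2=1$.

It follows that $G$ is an elementary abelian 2-group. Its characters correspond to the double covers of $X$ branched along exceptional divisors. Since $X$ is simply connected, these correspond to the sums of distinct exceptional divisors which are divisible by 2 in $H^2(X,\Z)$. We conclude by Lemma \ref{classes}.
\end{proof}

\subsection{The possible codes}
We say that $\Code$ has \emph{full support} if every coordinate is non-zero on $\Code$.

\begin{lemme}\label{codes}
Assume that $\Code$ has full support and dimension $d\geq1$. Then $N=\Z v\oplus M$ and
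$$(d,k)\in\{(1,8),\ (2,12),\ (3,14),\ (4,15),\ (5,16)\}.$$
Moreover, $d$ determines $\Code$ up to a permutation of the coordinates.
\end{lemme}
\begin{proof}
We have $k\leq20$ and $M^*/M\simeq C_2^{k-2d}$. Since $M$ is primitive in $\Lambda$, we also have $k-2d\leq24-k$.

Assume that $N\neq\Z v\oplus M$. The sets $I$ such that $x_I=\frac12(v-\sum_{i\in I}s_i)$ lies in $N$ form a coset of $\Code$. The integer $x_I^2=1-|I|/2$ is even and different from $0$ and $-2$, so $|I|\geq10$. The average of $|I|$ on the coset is $k/2$. Hence $k=20$, $d\geq8$, and $|I|=10$ on the whole coset. Thus, for a fixed $I$, the function $c\mapsto\sum_i(-1)^{I_i}(-1)^{c_i}$ vanishes on $\Code$. By the independence of characters, the coordinates of $\Code$ are equal in pairs. So $\Code$ is the double of a code of length 10 and minimal weight at least 4. Such a code has dimension at most 7, a contradiction.

So $N=\Z v\oplus M$. Its discriminant group needs $k-2d+1$ generators, and its complement in $\Lambda$ has rank $23-k$. This gives
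\begin{equation}\label{upper}
k\leq11+d.
\end{equation}
Summing the weights of all the words, we find that any code of length $k$, dimension $d$ and minimal weight at least 8 satisfies
\begin{equation}\label{lower}
k\geq16-2^{4-d}.
\end{equation}
In case of equality, all the non-zero words have weight 8. By Fourier inversion, each non-zero linear form on the code then occurs $2^{4-d}$ times as a coordinate, so the code is unique.

For $d=3$ and $d=4$, the two inequalities force equality in (\ref{lower}). For $d=2$, the sum of the weights is $2k$ and is divisible by 4, so $k=12$ and equality holds again.

For $d=5$, we have $k=16$. The words vanishing at a given coordinate form a code with equality in (\ref{lower}). Hence all the non-zero weights are 8 or 16, and the weight 16 occurs because the inequality (\ref{lower}) is strict for $\Code$. So $\Code$ is generated by the code with $d=4$ and by the word of weight 16.

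If $d\geq6$, shortening gives a code of dimension 6 and length at most 17. Shortening once more and using the previous case, we see that the length is 17 and that the code contains all the words of weight 16. Two of them differ by a word of weight 2, a contradiction.

It remains to exclude $(d,k)=(1,12)$. In that case, the complement $K$ of $M$ in $\Lambda$ has signature $(4,8)$ and discriminant group $C_2^{10}$, and its discriminant form takes integral values. By \cite[Theorem 3.6.2]{Nikulin},
$$K\simeq U(2)^4\oplus D_4(-1).$$
A vector of $D_4$ whose square is divisible by 4 has all its coordinates of the same parity, so it lies in $2D_4^*$. Since $v\in K$ and $v^2=4$, we obtain $v/2\in K^*$. As $\Lambda$ is unimodular, it contains a vector of $v/2+M^*$. This contradicts $N=\Z v\oplus M$.
\end{proof}

\begin{lemme}\label{unique}
Two orbifolds $Z,Z'$ as in Lemma \ref{codes}, with the same $d$, are equivalent under locally trivial deformation.
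\end{lemme}
\begin{proof}
By Lemma \ref{codes}, the pairs $(N,v)$ and $(N',v')$ are isometric. The discriminant form of $M$ is 2-elementary of rank at least 6, so it splits off the discriminant form of $U(2)$ or of $D_4$. By \cite[Theorem 1.14.4]{Nikulin}, the primitive embedding of $N$ in $\Lambda$ is then unique up to isometry.

We obtain an isometry $\varphi:H^2(X,\Z)\rightarrow H^2(X',\Z)$ which extends to the Mukai lattices and sends $M$ to $M'$. One of $\pm\varphi$ preserves the orientation, and it is a parallel transport operator \cite[Theorem 9.8]{Markman}.

We have $b_2(Z)=23-k\geq7$. By the Torelli theorem of \cite{BL}, every period of non-maximal Picard rank is attained by a locally trivial deformation of $Z$, and likewise for $Z'$. So we can deform $Z$ and $Z'$ to projective varieties of Picard number one whose periods correspond under $\varphi$. These varieties are isomorphic by Lemma \ref{torelli}.
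\end{proof}

\subsection{Identification of the covers}
\begin{proof}[Proof of Theorem \ref{covers}]
By Theorems \ref{main} and \ref{dim6} and Proposition \ref{fundamental}, the orbifold $Z$ is in case (c), and $\pi_1(Z_{reg})\simeq C_2^d$ with $d=\dim\Code\geq1$.

We blow up the components of $\Sing Z$ which correspond to the coordinates vanishing on $\Code$. We obtain an orbifold $Z'$ in case (c), with the same fundamental group and with a code of full support. Every local reflection of $Z'$ has a non-trivial image in $\pi_1(Z'_{reg})$. So the universal cover of $Z'$ is smooth in codimension 3, and it is a terminalization of the universal cover of $Z$.

By Lemma \ref{codes}, we have $d\leq5$. A locally trivial family of compact orbifolds is locally differentiably trivial, so their universal covers also form a family. By Lemma \ref{unique}, it is therefore enough to identify the cover for one example with each value of $d$.

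Let $d\leq4$, and let $H=C_2^d$ act symplectically on a projective K3 surface $S$. Let $H_0\subset H^3$ be the kernel of the product map. By \cite{Menet}, the terminalization $Y=S(H)^{[3]}$ of $S^3/(H_0\rtimes\Sy_3)$ is an irreducible symplectic orbifold, and it has a single exceptional divisor. So this terminalization is unique, and the action of $H^3/H_0\simeq H$ lifts to $Y$. The orbifold $Y/H$ is a partial resolution of $\Sym^3(S/H)$, hence it is resolvable of $K3^{[3]}$-type \cite{Namikawa}. Its universal cover is $Y$, so it is not a Beauville orbifold. Its code has dimension $d$, and it has full support because $Y$ is terminal.

For $d=5$, we argue in the same way with Floccari's theorem \cite{Floccari}: the group $C_2^5$ acts symplectically on a sixfold of Kummer type, and the quotient has a crepant resolution of $K3^{[3]}$-type.
\end{proof}

\end{document}
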